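\documentclass[11pt]{article}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{appendix}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SRF}{\mathrm{SRF}}
\DeclareMathOperator{\sgn}{sgn}

\title{The exact super-resolution limit off the grid\\ and polynomial majorants of exponential sums}
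\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately the unmeasured Fourier coefficients of $S$ point sources can be recovered from $M+1$ consecutive noisy ones. The sources have complex amplitudes and arbitrary locations, with no grid and no minimum separation. Our main theorem says that every sum of $n\le M+1$ exponentials with nodes on the unit circle is dominated, at all frequencies beyond the measured band, by a single polynomial of degree less than $n$ that has no more energy on the band. Hence the worst case for super-resolution is the collision of all sources. We deduce the exact value of the min-max error for every $M$, every $S\le (M+1)/2$ and every super-resolution factor. It is determined by an explicit $2S\times 2S$ matrix of discrete Legendre polynomials. For any number of separated clumps with at most $\lambda$ sources each, the same formula holds with $\lambda$ in place of $S$, up to a factor that tends to one as the clumps move apart. The continuous version of the theorem identifies the best constant in the $L^2$ form of Tur\'an's lemma for real frequencies, which answers a question of Zhang.
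\end{abstract}

{\bf Keywords:} Super-resolution, min-max error, exponential sums, Vandermonde matrix, extrapolation, Tur\'an's lemma, discrete Legendre polynomials

{\bf 2020 Math subject classification:} 41A17, 41A44, 42A05, 94A12

\section{Introduction}

\subsection{Background}

Let $\mu=\sum_{j=1}^S x_j\delta_{\omega_j}$ be a complex measure on $\T=\R/\Z$ with support $\Omega=\{\omega_j\}_{j=1}^S$. We observe
\begin{equation}
\label{eq:data}
y_k=\hat\mu(k)+\eta_k=\sum_{j=1}^S x_je^{-2\pi ik\omega_j}+\eta_k,\qquad k=0,1,\dots,M,
\end{equation}
where the noise satisfies $\|\eta\|_2\le\delta$. In matrix form, $y=\Phi_M(\Omega)x+\eta$, where $\Phi_M(\Omega)$ is the $(M+1)\times S$ Vandermonde matrix with nodes $e^{-2\pi i\omega_j}$. The data form an image of $\mu$ at resolution $1/M$. To super-resolve $\mu$ is to produce its image at a finer resolution $1/N$, that is, to estimate $\hat\mu(k)$ for $k$ up to $N$. The ratio $\SRF=N/M$ is the {\it super-resolution factor}.

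Donoho \cite{donoho} proposed to measure the difficulty of this task by the min-max error, which is the worst error of the best estimator. For sources on a grid of spacing $1/N$, Demanet and Nguyen \cite{DN} and Li and Liao \cite{LL} showed that it grows like $\SRF^{2S-1}\delta$. The upper and lower bounds in \cite{LL} require a large $\SRF$ and differ by a factor that is exponential in $S$. The grid is assumed there for technical reasons, and real sources do not lie on one.

This leaves two questions. {\it (1) Which configuration of sources is the hardest when nothing is assumed about their locations? (2) What is the min-max error in that case?} Colliding sources are the natural candidate. When $n$ sources collide, their Fourier coefficients can approach any polynomial in $k$ of degree less than $n$, and a polynomial can be small on $\{0,\dots,M\}$ and large beyond it. The difficulty is to rule out all other configurations, which may have structure on many scales.

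\subsection{Contributions}

We answer both questions. Write $\|f\|_M^2=\sum_{k=0}^M|f(k)|^2$, and let $p_0,\dots,p_M$ be the orthonormal polynomials for this norm, with positive leading coefficients. They are the discrete Legendre polynomials. The results are summarized here and stated precisely later.

\begin{enumerate}[(1)]
\item
Theorem \ref{thm:majorant} shows that if $\mu$ has at most $n\le M+1$ atoms, then there is a polynomial $p$ of degree less than $n$ such that
\begin{equation}
\label{eq:intro1}
\|p\|_M\le\|\hat\mu\|_M\qquad\text{and}\qquad|\hat\mu(k)|\le p(k)\quad\text{for all integers } k>M.
\end{equation}
No constant is lost. Thus polynomials are extremal for every continuous monotone measure of the size of the coefficients beyond the band. Theorem \ref{thm:sharp} gives the resulting sharp inequalities for Vandermonde matrices. Corollary \ref{cor:cont} gives the version for an interval and answers a question of Zhang \cite{zhang}.

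\item
Theorem \ref{thm:minmax} determines the min-max error over all measures with at most $S\le(M+1)/2$ atoms. For the recovery of $\hat\mu(0),\dots,\hat\mu(N)$ in the $\ell^2$ norm, and for the recovery of $\hat\mu(N)$ alone, it equals
\begin{equation}
\label{eq:intro2}
\delta\max_{\deg p<2S}\frac{\|p\|_N}{\|p\|_M}
\qquad\text{and}\qquad
\delta\,\Big(\sum_{j=0}^{2S-1}p_j(N)^2\Big)^{1/2},
\end{equation}
respectively. These are identities, valid for every $N>M$.

\item
Theorem \ref{thm:clumps} treats the clumps model of \cite{LL}, with at most $\lambda$ sources in each clump and gaps of at least $\beta/M$ between clumps. The min-max error is then the first quantity in \eqref{eq:intro2} with $\lambda$ in place of $S$, up to a factor $1+O((\lambda^2/\beta)^{1/3})$. The number of clumps and the spacing inside them play no role.
\end{enumerate}

These results concern the error in the high-resolution image. Individual locations and amplitudes cannot be recovered stably without further assumptions, such as a minimum separation. We do not claim that the optimal estimator can be computed efficiently.

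\subsection{Outline}

Section \ref{sec:extra} contains the majorant theorem, its consequences and the strategy of its proof. Section \ref{sec:minmax} is devoted to the min-max error. Each of these sections ends with a discussion of related work. Theorems, propositions and lemmas are proved in Appendices \ref{app:thm}, \ref{app:prop} and \ref{app:lem}, in that order.

\section{Extrapolation of exponential sums}
\label{sec:extra}

\subsection{A polynomial majorant}

We allow repeated nodes, so that the class of signals is closed. Let $Z$ denote the shift $(Zf)(k)=f(k+1)$.

\begin{definition}[Signal space]
Let $z_1,\dots,z_n$ be points on the unit circle, not necessarily distinct. The {\it signal space of order $n$} with these {\it nodes} is the space $V$ of two-sided complex sequences $f$ such that $\prod_{j=1}^n(Z-z_j)f=0$. A sequence has {\it order at most $n$} if it belongs to such a space. The space of order $0$ is $\{0\}$.
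\end{definition}

A basis of $V$ is formed by the sequences $k^rz^k$, where $z$ is a node and $r\ge0$ is less than its multiplicity. If $\mu$ has at most $n$ atoms, then $\hat\mu$ has order at most $n$. The space $\Pi_n$ of polynomials of degree less than $n$ is the signal space whose nodes all equal $1$. Each $p\in\Pi_n$ is the pointwise limit, as $\epsilon\to0$, of
\begin{equation}
\label{eq:collide}
k\mapsto p\Big(\frac{1-e^{-2\pi i\epsilon k}}{2\pi i\epsilon}\Big),
\end{equation}
which is the Fourier transform of a measure supported in $\{0,\epsilon,\dots,(n-1)\epsilon\}$.

Every value of $f\in V$ is a continuous function of the nodes and of $f(0),\dots,f(n-1)$. Therefore, when $n\le M+1$, the expression $\|\cdot\|_M$ is a norm on $V$, and the set of tuples $(z_1,\dots,z_n,f)$ with $f\in V$ and $\|f\|_M=1$ is compact under pointwise convergence.

Our main result is the following. It is proved in Appendix \ref{proof:majorant}.

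\begin{theorem}
\label{thm:majorant}
Fix positive integers $M,n$ with $n\le M+1$. Let $V$ be a signal space of order $n$ and let $f\in V$.
\begin{enumerate}[(a)]
\item
There is a real $p\in\Pi_n$ such that $\|p\|_M\le\|f\|_M$ and
\[
|f(k)|\le p(k)\quad\text{for all integers } k>M.
\]
\item
There is a real $p\in\Pi_n$ with $p(M-k)=(-1)^{n-1}p(k)$ such that $\|p\|_M\le\|f\|_M$ and
\[
\Big(\frac{|f(k)|^2+|f(M-k)|^2}{2}\Big)^{1/2}\le p(k)\quad\text{for all integers } k>M.
\]
\end{enumerate}
Suppose that $f\ne0$ and that $V$ has two distinct nodes. If the pointwise inequality in (a) or (b) is required for only finitely many $k$, then $p$ can be chosen with $\|p\|_M<\|f\|_M$.
\end{theorem}

\subsection{Sharp inequalities}

For a finitely supported weight $v\colon\Z\to[0,\infty)$, let $\|f\|_v^2=\sum_kv_k|f(k)|^2$.

\begin{definition}[Extrapolation constant]
The weight $v$ is {\it admissible} if it is constant, possibly zero, on $\{0,\dots,M\}$, is not identically zero outside this set, and satisfies either $v_k=0$ for all $k<0$ or $v_k=v_{M-k}$ for all $k$. For $1\le n\le M+1$, we set
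\[
\Gamma(M,n,v):=\max_{0\ne p\in\Pi_n}\frac{\|p\|_v}{\|p\|_M}.
\]
Thus $\Gamma(M,n,v)^2$ is the largest eigenvalue of the matrix $\big[\sum_kv_kp_i(k)p_j(k)\big]_{i,j=0}^{n-1}$.
\end{definition}

The next theorem is proved in Appendix \ref{proof:sharp}.

\begin{theorem}
\label{thm:sharp}
Fix positive integers $M,n$ with $n\le M+1$ and an admissible weight $v$. If $V$ is a signal space of order $n$, then
\begin{equation}
\label{eq:sharp}
\|f\|_v\le\Gamma(M,n,v)\,\|f\|_M\quad\text{for all } f\in V.
\end{equation}
The inequality is strict if $f\ne0$ and $V$ has two distinct nodes. The constant cannot be lowered on the class of Fourier transforms of measures with at most $n$ atoms.
\end{theorem}

\begin{remark}
Let $v$ be the indicator of $\{0,\dots,N\}$. The theorem says that, in the positive semidefinite order,
\[
\Phi_N(\Omega)^*\Phi_N(\Omega)\preceq\Gamma(M,n,v)^2\,\Phi_M(\Omega)^*\Phi_M(\Omega)
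\]
for every $\Omega\subset\T$ with $n$ points, and that no smaller constant works for all $\Omega$.
\end{remark}

\begin{remark}
Let $v$ be the indicator of one frequency $N>M$. Then $\Gamma(M,n,v)^2=\sum_{j<n}p_j(N)^2$. The $p_j$ are Hahn polynomials with both parameters zero \cite[Section 9.5]{KLS}, so
\[
p_j(N)=\Big(\frac{(2j+1)\,(M!)^2}{(M+j+1)!\,(M-j)!}\Big)^{1/2}\sum_{r=0}^j\binom jr\binom{j+r}{r}\binom{N-M+r-1}{r}\binom Mr^{-1}.
\]
For $N=M+1$ the sum of squares has a closed form, derived in Appendix \ref{proof:sharp}. Every $f$ of order at most $n$ satisfies the sharp bound
\begin{equation}
\label{eq:onestep}
|f(M+1)|^2\le\Big(\prod_{j=1}^n\frac{M+1+j}{M+2-j}-1\Big)\|f\|_M^2.
\end{equation}
\end{remark}

Letting $M\to\infty$ gives a statement for continuous measurements, proved in Appendix \ref{proof:cont}. Here $P_j$ is the Legendre polynomial with $P_j(1)=1$.

\begin{corollary}
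\label{cor:cont}
Let $f(t)=\sum_{j=1}^nc_je^{i\theta_jt}$ with $c_j\in\C$ and $\theta_j\in\R$. There is a real $p\in\Pi_n$ such that $\|p\|_{L^2[-1,1]}\le\|f\|_{L^2[-1,1]}$ and $|f(x)|\le p(x)$ for all $x\ge1$. Consequently, with the supremum taken over all nonzero $f$ of this form,
\begin{equation}
\label{eq:legendre}
\sup_f\frac{|f(x)|^2}{\|f\|_{L^2[-1,1]}^2}=\sum_{j=0}^{n-1}\frac{2j+1}{2}P_j(x)^2\quad\text{for all } x\ge1.
\end{equation}
\end{corollary}

\subsection{Proof strategy by duality and descent}
\label{sec:strategy}

The proof is an induction on the order. From an extremal signal of order $n$ that beats the polynomials, we construct a signal of order $n-1$ that also beats them.

In this subsection and in the proofs that refer to it, all sequences, including the $p_j$, are written in the centered variable $t=k-M/2$. The measured band becomes $W=\{-M/2,\dots,M/2\}$, and we write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\ell^2(W)$. Note that $p_j(-t)=(-1)^jp_j(t)$. We fix an integer $D\ge1$ and the set of unmeasured frequencies
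\[
E=\{M/2+1,\dots,M/2+D\}.
\]
When a matrix indexed by $E$ acts on a sequence, it acts on the restriction to $E$. Absolute values and inequalities of vectors and matrices are entrywise, and $\one$ is the vector of ones.

For a signal space $V$ with nodes $z_1,\dots,z_n$, let $s(d)=\sum_{j=1}^nz_j^d$ for $d\in\Z$. We define two matrices indexed by $E$,
\[
T=\operatorname{diag}(t)_{t\in E},\qquad
J(t,y)=\begin{cases}s(t-y)&\text{if } y<t,\\ n/2&\text{if } y=t,\\ 0&\text{if } y>t.\end{cases}
\]
Let $J_0$ be the matrix $J$ of the space $\Pi_n$. Then $|J|\le J_0$ and $J_0+J_0^\top=n\one\one^\top$.

For a finitely supported sequence $m$, we write $[g,m]=\sum_tg(t)\overline{m(t)}$. We say that $m$ {\it annihilates} a space if $[g,m]=0$ for every $g$ in it.

\begin{definition}[Dual and stationary pairs]
Let $f\in V$ and let $\phi$ be supported in $E\cup(-E)$. We call $(f,\phi)$ a {\it dual pair} if $m=f1_W-\phi$ annihilates $V$. We call it {\it stationary} if $m$ also annihilates $tV=\{tg(t):g\in V\}$.
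\end{definition}

In a dual pair, $f$ represents the functional $g\mapsto[g,\phi]$ on $V$. Stationarity will come from maximizing over the nodes. The following lemma, proved in Appendix \ref{proof:descent}, turns a stationary pair into a new dual pair.

\begin{lemma}[Descent]
\label{lem:descent}
Let $(f,\phi)$ be a stationary pair for $V$, let $m=f1_W-\phi$, and set
\begin{equation}
\label{eq:mprime}
m'(t)=t\,m(t)-\frac12\sum_y\sgn(t-y)\,s(t-y)\,m(y),
\end{equation}
where $\sgn 0=0$. Then $m'=h1_W-\psi$ for a dual pair $(h,\psi)$ for $V$ that satisfies, on $E$,
\begin{equation}
\label{eq:descent}
\psi=(T+J^*)\phi\qquad\text{and}\qquad h=(T-J)f-(J+J^*)\phi.
\end{equation}
\end{lemma}

For polynomials, stationarity follows from parity. For $0\le n\le M+1$ and $t,y\in E$, let
\[
Q_n(t,y)=2\sum_{\substack{0\le j<n\\ j\equiv n-1\ (\mathrm{mod}\ 2)}}p_j(t)p_j(y),
\]
so that $Q_0=0$. The next lemma is proved in Appendix \ref{proof:poly}.

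\begin{lemma}
\label{lem:poly}
For $1\le n\le M+1$, we have $0\le Q_{n-1}<Q_n$ entrywise, and
\begin{equation}
\label{eq:poly}
(T-J_0)Q_n=Q_{n-1}(T+J_0^\top)+n\one\one^\top.
\end{equation}
\end{lemma}

Let $g^\#(t)=\overline{g(-t)}$, and call $g$ {\it Hermitian} if $g^\#=g$. Every signal space is invariant under $g\mapsto g^\#$, because its nodes lie on the unit circle. The core of the paper is the following dual form of Theorem \ref{thm:majorant} for Hermitian sequences, proved in Appendix \ref{proof:herm}.

\begin{proposition}
\label{prop:herm}
Let $V$ be a signal space of order $n\le M+1$. For every Hermitian $f\in V$ and every $w\in[0,\infty)^E$,
\[
2\,(w^\top|f|)^2\le(w^\top Q_nw)\,\|f\|^2.
\]
The inequality is strict if $f\ne0$, $w\ne0$ and $V$ has two distinct nodes.
\end{proposition}

To prove it, we maximize the ratio of the two sides over $V$, $f$ and $w$ together, and call the maximum $\gamma$. Varying the nodes gives a stationary pair. Varying $w$ gives $|f|\le\gamma Q_nw$ on $E$, with equality on the support of $w$. This only bounds $f$ from above off the support of $w$, whereas the induction needs a lower bound for the new signal $h$. The identity
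\begin{equation}
\label{eq:key}
(T+J)(T-J)=T^2-R,\qquad R:=J^2+TJ-JT,
\end{equation}
supplies one. The diagonal matrix $T^2$ only involves points where equality holds, and $|R|$ is dominated by its counterpart for polynomials, which enters with a minus sign.

\subsection{Related work on the growth of exponential sums}

For $f$ as in Corollary \ref{cor:cont}, Tur\'an's lemma \cite{turan} gives $|f(x)|\le(e(x+1))^n\max_{[-1,1]}|f|$, and Nazarov \cite{nazarov} extended bounds of this type to measurable sets. Chen and Price \cite{CP} studied the growth just outside the interval for use in sparse Fourier algorithms. At the endpoint $x=1$, bounds of the correct order are due to K\'os \cite{kos}, Denisov \cite{denisov} and Erd\'elyi \cite{erdelyi}, and Erd\'elyi suggested that the polynomial constant is the true one there. For exponential sums with real exponents, exact comparison theorems follow from Descartes' rule of signs, see \cite{erdelyi}. That rule is not available for oscillating exponentials.

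The closest work is that of Zhang \cite{zhang}, who proved
\[
|f(x)|\le Cn\big(x+\sqrt{x^2-1}\big)^{4n}\|f\|_{L^2[-1,1]}.
\]
Zhang also showed that colliding frequencies are exactly extremal when the interval is replaced by a half-line with an exponential weight, and asked whether \eqref{eq:legendre} holds. Our induction shares with that argument the idea of removing one node at a time and dominating the resulting Volterra operators by those for polynomials. On the half-line, an explicit energy identity makes this possible for every signal. On a finite band, our descent applies only to stationary pairs, which is why we pass to an extremal signal.

The stationarity condition is of the same kind as the Hermite interpolation conditions of Meier and Luenberger \cite{ML} in least squares approximation by exponentials. The map $f\mapsto h$ resembles the Lax matrix of the Calogero--Moser system \cite{moser}, although we use no result from that theory.

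\section{Min-max error off the grid}
\label{sec:minmax}

\subsection{An off-the-grid model and the min-max error}

Following Cand\`es and Fernandez-Granda \cite{CFG}, we compare measures after convolution with a high-resolution kernel. If the kernel $K$ satisfies $|\hat K(k)|^2=v_k$, then $\|K*(\mu-\mu')\|_{L^2(\T)}=\|\hat\mu-\hat{\mu'}\|_v$. An {\it estimator} is any map $\varphi$ from $\C^{M+1}$ to sequences.

\begin{definition}[Min-max error]
For a class $\calM$ of measures on $\T$, a weight $v$ and $\delta>0$, let
\[
\calE(\calM,M,v,\delta):=\inf_\varphi\ \sup_{\mu\in\calM,\ \|\eta\|_2\le\delta}\|\varphi(y)-\hat\mu\|_v,
\]
where $y$ is given by \eqref{eq:data}.
\end{definition}

Suppose that $v$ equals $1/N$ on $\{0,\dots,N-1\}$ and vanishes elsewhere. If $\mu$ and $\mu'$ are supported on the grid of spacing $1/N$, then $\|\hat\mu-\hat{\mu'}\|_v$ is the $\ell^2$ distance between their amplitudes. So this definition extends the one in \cite{LL} to sources off the grid.

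The min-max error is usually compared with a stability constant up to a fixed factor. Since both of our norms are Euclidean, the two agree exactly. This is proved in Appendix \ref{proof:lip}.

\begin{proposition}
\label{prop:lip}
Let $\calM$ be closed under multiplication by positive scalars. Suppose that
\[
\|\hat\mu-\hat{\mu'}\|_v\le\kappa\,\|\hat\mu-\hat{\mu'}\|_M\quad\text{for all }\mu,\mu'\in\calM,
\]
and that $\kappa<\infty$ is the smallest such constant. Then $\calE(\calM,M,v,\delta)=\kappa\delta$, and one estimator attains this value for all $\delta>0$.
\end{proposition}

\subsection{Exact value of the min-max error}

Let $\calM_S$ be the class of all complex measures on $\T$ with at most $S$ atoms. The following theorem is proved in Appendix \ref{proof:minmax}.

\begin{theorem}
\label{thm:minmax}
Fix positive integers $M,S$ with $2S\le M+1$, an admissible weight $v$, and $\delta>0$. Then
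\[
\calE(\calM_S,M,v,\delta)=\Gamma(M,2S,v)\,\delta.
\]
Moreover, if $\mu_i\ne\mu_i'$ belong to $\calM_S$ and $\|\hat{\mu_i}-\hat{\mu_i'}\|_v/\|\hat{\mu_i}-\hat{\mu_i'}\|_M\to\Gamma(M,2S,v)$, then the diameter of the support of $\mu_i-\mu_i'$ tends to zero.
\end{theorem}

\begin{remark}
Any $\mu'\in\calM_S$ that fits the data within $\delta$ satisfies $\|\hat{\mu'}-\hat\mu\|_v\le2\Gamma(M,2S,v)\delta$ by Theorem \ref{thm:sharp}. It is therefore optimal within a factor of two for all admissible weights at once.
\end{remark}

\begin{remark}
Let $v$ be the indicator of the frequency $N$. Fix $S$ and let $M\to\infty$ with $N/M\to\SRF>1$. Since $\sqrt M\,p_j(N)\to\sqrt{2j+1}\,P_j(2\SRF-1)$, we obtain
\[
\frac{\sqrt M}{\delta}\,\calE(\calM_S,M,v,\delta)\longrightarrow\Big(\sum_{j=0}^{2S-1}(2j+1)P_j(2\SRF-1)^2\Big)^{1/2}.
\]
For large $\SRF$, this recovers the power law $\SRF^{2S-1}$. For fixed $\SRF$ and $S\to\infty$, the Laplace--Heine formula \cite[Theorem 8.21.1]{szego} shows that the limit is asymptotic to
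\[
\frac{\big(\sqrt{\SRF}+\sqrt{\SRF-1}\big)^{4S}}{\sqrt{8\pi\,\SRF(\SRF-1)}}.
\]
\end{remark}

\subsection{Min-max error under a clumps model}

We use the clumps model of \cite{LL}, without a grid or a minimum separation. Let $\calM(\lambda,\beta)$ be the class of measures whose support is a union of sets, called {\it clumps}, with the following properties. Each clump has at most $\lambda$ points and lies in an interval of length $1/M$, and any two clumps are at distance at least $\beta/M$. The number and the positions of the clumps are unknown to the estimator.

\begin{theorem}
\label{thm:clumps}
There is an absolute constant $C$ with the following property. Fix positive integers $\lambda,M,N$ with $4\lambda^2\le M<N$, let $\beta\ge C\lambda^2$, and let $v$ be the indicator of $\{0,\dots,N\}$. Then for all $\delta>0$,
\[
\Gamma(M,2\lambda,v)\,\delta\le\calE(\calM(\lambda,\beta),M,v,\delta)\le\Big(1+C\Big(\frac{\lambda^2}{\beta}\Big)^{1/3}\Big)\Gamma(M,2\lambda,v)\,\delta.
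\]
\end{theorem}

The proof, in Appendix \ref{proof:clumps}, combines Theorem \ref{thm:sharp} with the near orthogonality of distant clumps.

\subsection{Related work on the super-resolution limit}

The min-max bounds in \cite{donoho,DN,LL} are for sources on a grid. Off the grid, Batenkov, Goldman and Yomdin \cite{BGY} found the rates for the nodes and amplitudes of one cluster, and Liu and Zhang \cite{LZ} estimated the separation needed to count and locate sources. Diab and Batenkov \cite{DB} study the problem in several dimensions. These works use error measures that differ from ours, and they give rates or two-sided bounds rather than exact values. Our theorems do not imply them, and do not identify the exact value of the min-max error on a grid.

The lower bound in Proposition \ref{prop:lip} is the usual two-point argument \cite{donoho,DN}. The use of Kirszbraun's theorem to build stable decoders appears in \cite{CDPW}. The near orthogonality of the subspaces of different clusters was established in \cite{BDGY}. Lemma \ref{lem:orth} gives a form of it that is uniform in the number of clusters.

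\begin{appendices}

\section{Proof of theorems and corollaries}
\label{app:thm}

\subsection{Proof of Theorem \ref{thm:majorant}}
\label{proof:majorant}

We use the notation of Section \ref{sec:strategy} and begin with some facts that are also needed later. For each distinct node $z$ of $V$, fix $\theta\in\R$ with $z=e^{i\theta}$, and let $\nu$ be its multiplicity. The Hermitian sequences $(it)^re^{i\theta t}$, $0\le r<\nu$, taken over all distinct nodes, form a basis of $V$. An element of $V$ is Hermitian exactly when its coordinates in this basis are real.

Let $c_z(f)$ be the coefficient of $t^{\nu-1}e^{i\theta t}$ in $f\in V$. If $f$ is Hermitian, then $c_z(f)\in i^{\nu-1}\R$. If $c_z(f)=0$ for $d$ distinct nodes, then $f$ has order at most $n-d$. Finally, $\langle f^\#,g^\#\rangle=\overline{\langle f,g\rangle}$, and likewise for $[\cdot,\cdot]$, so both pairings are real on Hermitian sequences.

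\begin{proof}[Proof of Theorem \ref{thm:majorant}]
In case (a), let $\mathcal P$ be the space of real polynomials in $\Pi_n$ and let $b=|f|$ on $E$. In case (b), let $\mathcal P$ be the subspace of those with parity $(-1)^{n-1}$ and let $b(t)^2=(|f(t)|^2+|f(-t)|^2)/2$, $b\ge0$. The reproducing kernel $K$ of $\mathcal P$ restricts on $E\times E$ to $(Q_n+Q_{n-1})/2$ in case (a) and to $Q_n/2$ in case (b). We claim that
\begin{equation}
\label{eq:dual}
w^\top b\le(w^\top Kw)^{1/2}\|f\|\quad\text{for all } w\in[0,\infty)^E,
\end{equation}
with strict inequality if $f\ne0$, $w\ne0$ and $V$ has two distinct nodes.

{\it Case (a).} Choose $\phi$ supported in $E$ with $|\phi|=w$ and $[f,\phi]=w^\top|f|$. Let $a\in V$ satisfy $\langle g,a\rangle=[g,\phi]$ for all $g\in V$. Then $w^\top b\le\|a\|\|f\|$. For $\vartheta\in\R$, the sequence $a_\vartheta=e^{i\vartheta}a+e^{-i\vartheta}a^\#\in V$ is Hermitian, and
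\[
\|a_\vartheta\|^2=2\operatorname{Re}\langle a_\vartheta,e^{i\vartheta}a\rangle\le2w^\top|a_\vartheta|.
\]
Proposition \ref{prop:herm} now gives $\|a_\vartheta\|^2\le2w^\top Q_nw$ for every $\vartheta$, strictly if $w\neq 0$ and $V$ has two distinct nodes. Fix a node $z$. The real continuous function $\vartheta\mapsto i^{1-\nu}c_z(a_\vartheta)$ is replaced by its negative when $\vartheta$ increases by $\pi$, so it vanishes at some $\vartheta$. For this value, $a_\vartheta$ has order at most $n-1$, and hence $\|a_\vartheta\|^2\le2w^\top Q_{n-1}w$. By the parallelogram law,
\[
4\|a\|^2=\|a_\vartheta\|^2+\|a_{\vartheta+\pi/2}\|^2\le2w^\top(Q_{n-1}+Q_n)w=4w^\top Kw.
\]
This proves \eqref{eq:dual}, including the strict case.

{\it Case (b).} Write $f=f_1+if_2$ with Hermitian $f_1,f_2\in V$. Then $\|f\|^2=\|f_1\|^2+\|f_2\|^2$ and $b^2=|f_1|^2+|f_2|^2$. Choose $w_1,w_2\ge0$ such that $w_1^2+w_2^2=w^2$ and $wb=w_1|f_1|+w_2|f_2|$ at every point of $E$. By Proposition \ref{prop:herm} and the Cauchy--Schwarz inequality,
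\[
w^\top b\le\sum_{l=1}^2(w_l^\top Kw_l)^{1/2}\|f_l\|\le\big(w_1^\top Kw_1+w_2^\top Kw_2\big)^{1/2}\|f\|.
\]
Since $K>0$ and $w_1(t)w_1(y)+w_2(t)w_2(y)\le w(t)w(y)$, we obtain \eqref{eq:dual}. For the strict case, either $w^\top b=0$, or $w_l^\top|f_l|>0$ for some $l$ and the strict part of the proposition applies to $f_l$.

{\it Construction of the majorant.} Let $p$ minimize $\|p\|^2$ over $\mathcal P$ subject to $p\ge b$ on $E$. The problem is feasible, since $K>0$ on $E\times E$ by Lemma \ref{lem:poly}. The constraints are linear, so there are Lagrange multipliers $w\ge0$ with $p=\sum_{t\in E}w(t)K(\cdot,t)$ and $w^\top(p-b)=0$. By \eqref{eq:dual},
\[
\|p\|^2=w^\top Kw=w^\top b\le\|p\|\|f\|.
\]
Thus $\|p\|\le\|f\|$. If $f\ne0$ and $V$ has two distinct nodes, then either $w=0$ or \eqref{eq:dual} is strict, and so $\|p\|<\|f\|$.

Finally, let $D\to\infty$. The polynomials just constructed stay in a bounded subset of the finite-dimensional space $\mathcal P$. Any limit point satisfies the pointwise inequality for all $t>M/2$.
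\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
\label{proof:sharp}

\begin{proof}
Write $\Gamma=\Gamma(M,n,v)$. Testing with a constant polynomial shows that $\Gamma^2>v_0$. Take $p$ from Theorem \ref{thm:majorant}, for the finitely many $k>M$ with $v_k>0$. We use part (a) if $v$ is one-sided and part (b) if it is symmetric. In both cases,
\[
\|f\|_v^2-v_0\|f\|_M^2\le\|p\|_v^2-v_0\|p\|_M^2\le(\Gamma^2-v_0)\|p\|_M^2\le(\Gamma^2-v_0)\|f\|_M^2.
\]
This is \eqref{eq:sharp}, and the last step can be made strict when $f\ne0$ and $V$ has two distinct nodes. The constant is optimal by \eqref{eq:collide}, applied to a polynomial that attains $\Gamma$.

To obtain \eqref{eq:onestep}, take $E=\{M/2+1\}$, so that each $Q_n$ is a number. Identity \eqref{eq:poly} becomes $(M+2-n)(1+Q_n)=(M+2+n)(1+Q_{n-1})$. Hence, for the indicator $v$ of $M+1$,
\[
1+\Gamma^2=1+\frac{Q_n+Q_{n-1}}2=\frac{M+2}{M+2-n}\prod_{j=1}^{n-1}\frac{M+2+j}{M+2-j}=\prod_{j=1}^n\frac{M+1+j}{M+2-j}.\qedhere
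\]
\end{proof}

\subsection{Proof of Corollary \ref{cor:cont}}
\label{proof:cont}

\begin{proof}
For $M\ge n$, let $t_k=-1+2k/M$. The sequence $k\mapsto f(t_k)$ has order at most $n$. Theorem \ref{thm:majorant}(a) gives a real $q_M\in\Pi_n$ with
\[
\frac2M\sum_{k=0}^Mq_M(t_k)^2\le\frac2M\sum_{k=0}^M|f(t_k)|^2\qquad\text{and}\qquad|f(t_k)|\le q_M(t_k)\quad\text{for } k>M.
\]
The quadratic forms on the left converge on $\Pi_n$ to the square of the $L^2[-1,1]$ norm, which is positive definite. So the coefficients of $q_M$ are bounded, and a subsequence converges to some $p$ with $\|p\|_{L^2[-1,1]}\le\|f\|_{L^2[-1,1]}$. By continuity, $|f|\le p$ on $[1,\infty)$.

Expanding $p$ in Legendre polynomials and applying the Cauchy--Schwarz inequality gives the upper bound in \eqref{eq:legendre}. Equality is attained by the polynomial $\sum_{j<n}(2j+1)P_j(x)P_j$, which is a locally uniform limit of exponential sums with at most $n$ terms as in \eqref{eq:collide}.
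\end{proof}

\subsection{Proof of Theorem \ref{thm:minmax}}
\label{proof:minmax}

\begin{proof}
The differences of two elements of $\calM_S$ are exactly the measures with at most $2S$ atoms. By Theorem \ref{thm:sharp}, the constant $\kappa$ of Proposition \ref{prop:lip} equals $\Gamma(M,2S,v)$. This proves the formula.

Suppose that the second claim fails. Normalize $\hat{\mu_i}-\hat{\mu_i'}$ in the norm $\|\cdot\|_M$, and add nodes if needed so that there are $2S$ of them. By compactness, a subsequence converges to a nonzero element of a signal space of order $2S$ with two distinct nodes. This element attains equality in \eqref{eq:sharp}, which contradicts Theorem \ref{thm:sharp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clumps}}
\label{proof:clumps}

We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$. The following lemma is proved in Appendix \ref{proof:orth}.

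\begin{lemma}
\label{lem:orth}
Let $A,n\ge2$ and $L\ge n^2$ be integers. Let $\omega_1,\dots,\omega_A\in\T$ be distinct, and let $d_a$ be the distance from $\omega_a$ to the nearest other one. Let $f_a$ be the Fourier transform of a measure with at most $n$ atoms, all within distance $r_a$ of $\omega_a$. Then
\[
\bigg|\Big\|\sum_af_a\Big\|_L^2-\sum_a\|f_a\|_L^2\bigg|\lesssim\Big(\max_a\frac{r_a+n^2/L}{\sqrt{d_a}}\Big)\Big(\max_a\frac1{\sqrt{d_a}}\Big)\sum_a\|f_a\|_L^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:clumps}]
Write $\Gamma=\Gamma(M,2\lambda,v)$. By Proposition \ref{prop:lip}, it suffices to estimate $\kappa$. For small $\epsilon$, the measure in \eqref{eq:collide} with $n=2\lambda$ is a difference of two measures in $\calM(\lambda,\beta)$, each with one clump. Hence $\kappa\ge\Gamma$.

For the upper bound, set $\tau=(\lambda^2/\beta)^{1/3}$ and $b=\beta\tau^2=\lambda^2/\tau$. We may assume that $\tau\le1/4$, so that $4\lambda^2\le b\le\beta/16$. Let $\mu,\mu'\in\calM(\lambda,\beta)$ and $f=\hat\mu-\hat{\mu'}$. Join a clump of $\mu$ to a clump of $\mu'$ if their distance is at most $b/M$. Each clump is joined to at most one other, since $2b+1<\beta$. This divides the atoms into groups of at most $2\lambda$ points, and correspondingly $f=\sum_af_a$. If there is at most one group, Theorem \ref{thm:sharp} applies directly. Otherwise, choose a point $\omega_a$ in each group. We can take
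\[
r_a=\frac1M,\quad d_a\ge\frac bM\quad\text{for a single clump},\qquad
r_a=\frac{2b}M,\quad d_a\ge\frac{\beta-2b}{M}\ge\frac\beta{2M}\quad\text{for a joined pair}.
\]
For $L\ge M$, both kinds of groups satisfy
\[
\frac{(r_a+4\lambda^2/L)^2}{d_a}\lesssim\frac1M\max\Big(\frac{\lambda^4}b,\frac{b^2}\beta\Big)=\frac{b\tau^2}M\qquad\text{and}\qquad\frac1{d_a}\le\frac Mb.
\]
So the right side in Lemma \ref{lem:orth}, with its implied constant, is at most $C_0\tau\sum_a\|f_a\|_L^2$ for an absolute $C_0$. Choose $C$ so large that $C_0\tau\le1/2$. Using the lemma with $L=N$, then Theorem \ref{thm:sharp} for each $f_a$, and then the lemma with $L=M$, we obtain
\[
\|f\|_N^2\le(1+C_0\tau)\sum_a\|f_a\|_N^2\le(1+C_0\tau)\,\Gamma^2\sum_a\|f_a\|_M^2\le\frac{1+C_0\tau}{1-C_0\tau}\,\Gamma^2\|f\|_M^2.
\]
Thus $\kappa\le(1+2C_0\tau)\Gamma$.
\end{proof}

\section{Proof of propositions}
\label{app:prop}

\subsection{Proof of Proposition \ref{prop:herm}}
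\label{proof:herm}

\begin{proof}
We use the facts listed at the start of Appendix \ref{proof:majorant}, and argue by induction on $n$. The case $n=0$ is trivial. Let $n\ge1$ and assume the inequality for all smaller orders. Define
\[
\gamma=\max\frac{2(w^\top|f|)^2}{(w^\top Q_nw)\|f\|^2},
\]
where the maximum is over all signal spaces $V$ of order $n$, nonzero Hermitian $f\in V$ and nonzero $w\ge0$. It is attained by compactness, since $Q_n>0$. We have $\gamma\ge1$. Indeed, the polynomial $q=\sum_yw(y)Q_n(\cdot,y)$ satisfies $\|q\|^2=2w^\top Q_nw$, and $i^{n-1}q$ is Hermitian and gives the ratio $1$.

Let $(V,f,w)$ be any maximizer. We must show that $\gamma=1$ and that all nodes of $V$ coincide. Multiply $f$ by a positive number so that
\begin{equation}
\label{eq:normal}
\|f\|^2=2w^\top|f|=2\gamma\,w^\top Q_nw.
\end{equation}
Let $\phi$ be a Hermitian sequence supported in $E\cup(-E)$ with $|\phi|=w$ and $f\overline\phi=w|f|$ on $E$. We also introduce
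\[
\sigma=\one^\top w,\qquad f_0=Q_nw,\qquad u_0=(T+J_0^\top)w,\qquad h_0=Q_{n-1}u_0.
\]
These are nonnegative, $\sigma>0$, and Lemma \ref{lem:poly} gives
\begin{equation}
\label{eq:model}
(T-J_0)f_0=h_0+n\sigma\one.
\end{equation}

\medskip\noindent{\it Step 1: varying $w$.}
By the definition of $\gamma$ and \eqref{eq:normal}, every $w'\ge0$ satisfies
\[
(w'^\top|f|)^2\le\gamma\,(w'^\top Q_nw')(w^\top|f|),
\]
with equality at $w'=w$. Increasing one coordinate of $w$ and differentiating gives $|f|\le\gamma f_0$ on $E$. Since $w^\top|f|=\gamma w^\top f_0$, we conclude that
\begin{equation}
\label{eq:contact}
|f|\le\gamma f_0\ \text{ on } E,\qquad|f|=\gamma f_0\ \text{ on the support of } w.
\end{equation}

\medskip\noindent{\it Step 2: varying $f$ and the nodes.}
First, $c_z(f)\ne0$ for every node $z$. Otherwise $f$ has order at most $n-1$, and the induction hypothesis together with $Q_{n-1}<Q_n$ gives $\gamma<1$.

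Every Hermitian $g$ of order at most $n$ satisfies $[g,\phi]\le2w^\top|g|\le\|f\|\|g\|$, by the definition of $\gamma$ and \eqref{eq:normal}. Hence
\[
\|g\|^2-2[g,\phi]\ge-\|f\|^2,
\]
with equality at $g=f$. Let $m=f1_W-\phi$. Differentiating, we find that $[\dot g,m]=0$ whenever $\dot g$ is the velocity at $f$ of a differentiable curve of such sequences $g$. Straight lines show that $m$ annihilates the Hermitian elements of $V$, and hence all of $V$.

Now fix a node $z=e^{i\theta}$ of multiplicity $\nu$, and let $f_z$ be the part of $f$ in the span of $t^re^{i\theta t}$, $0\le r<\nu$. For real $\epsilon$, the sequence $f+(e^{i\epsilon t}-1)f_z$ is Hermitian and has order at most $n$. Therefore
\[
0=[tf_z,m]=c_z(f)\,[t^\nu e^{i\theta t},m].
\]
So $m$ annihilates $t^\nu e^{i\theta t}$ for every node, which means that $(f,\phi)$ is stationary.

\medskip\noindent{\it Step 3: descent.}
Let $(h,\psi)$ be the dual pair from Lemma \ref{lem:descent}. Since $m$ is Hermitian and $s(-d)=\overline{s(d)}$, formula \eqref{eq:mprime} shows that $im'$ is Hermitian. Hence $i\psi$ is Hermitian. So is $ih$, because $ih-(ih)^\#$ belongs to $V$ and vanishes on $W$.

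Fix a node $z$. The number $\alpha=c_z(ih)/c_z(f)$ is real, and $g=h+i\alpha f$ satisfies $c_z(g)=0$. Thus $ig$ is Hermitian of order at most $n-1$. Set
\[
\Xi=T+i\alpha I,\qquad u=(|\Xi|+J_0^\top)w,\qquad\Sigma=u^\top|g|.
\]
The pair $(g,\psi+i\alpha\phi)$ is dual, and $|\psi+i\alpha\phi|=|(\Xi+J^*)\phi|\le u$ on $E$. Both members of this pair have even modulus, so
\[
\|g\|^2=[g,\psi+i\alpha\phi]\le2\Sigma.
\]
The induction hypothesis gives $2\Sigma^2\le(u^\top Q_{n-1}u)\|g\|^2$. Consequently,
\begin{equation}
\label{eq:upper}
\Sigma\le u^\top Q_{n-1}u.
\end{equation}

\medskip\noindent{\it Step 4: a lower bound for $\Sigma$.}
By \eqref{eq:descent}, we have $g=(\Xi-J)f-(J+J^*)\phi$ on $E$. With $R$ as in \eqref{eq:key},
\[
(\Xi+J)g=\Xi^2f-Rf-(\Xi+J)(J+J^*)\phi.
\]
The matrix $TJ-JT$ is lower triangular with entries $(t-y)J(t,y)$. Hence $|R|\le R_0:=J_0^2+TJ_0-J_0T$. Also, $|(J+J^*)\phi|\le n\sigma\one$. Using these bounds and then \eqref{eq:contact}, we get
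\begin{align*}
\Sigma=w^\top(|\Xi|+J_0)|g|&\ge w^\top|(\Xi+J)g|\\
&\ge w^\top(T^2+\alpha^2I)|f|-w^\top R_0|f|-n\sigma\,\one^\top u\\
&\ge\gamma\,w^\top(T^2-R_0+\alpha^2I)f_0-n\sigma\,\one^\top u.
\end{align*}
By \eqref{eq:key} for $J_0$ and by \eqref{eq:model},
\[
w^\top(T^2-R_0)f_0=u_0^\top(T-J_0)f_0=u_0^\top(h_0+n\sigma\one)=:X>0.
\]
Writing $Y=w^\top f_0$, we have shown that
\begin{equation}
\label{eq:lower}
\gamma\,(X+\alpha^2Y)\le\Sigma+n\sigma\,\one^\top u.
\end{equation}

\medskip\noindent{\it Step 5: comparison.}
Let $e=J_0^\top w\ge0$. At each $t\in E$ we have $u=\sqrt{t^2+\alpha^2}\,w+e$ and $u_0=tw+e$. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:u}
u^2\le u_0\Big(u_0+\frac{\alpha^2w}t\Big),\qquad\text{and hence}\qquad u\le u_0+\frac{\alpha^2w}{2t}.
\end{equation}
In particular, $u$ vanishes wherever $u_0$ does. On the support of $u_0$,
\[
2u(t)u(y)\le u(t)^2\frac{u_0(y)}{u_0(t)}+u(y)^2\frac{u_0(t)}{u_0(y)}.
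\]
Since $Q_{n-1}$ is symmetric with nonnegative entries, it follows that
\begin{equation}
\label{eq:schur}
u^\top Q_{n-1}u\le\sum_{u_0(t)>0}\frac{u(t)^2}{u_0(t)}h_0(t)\le u_0^\top h_0+\alpha^2\sum_{t\in E}\frac{w(t)h_0(t)}t.
\end{equation}
Combining \eqref{eq:upper}--\eqref{eq:schur}, we obtain
\[
\gamma\,(X+\alpha^2Y)\le X+\alpha^2Y',\qquad Y':=\sum_{t\in E}\frac{w(t)}t\Big(h_0(t)+\frac{n\sigma}2\Big).
\]
By \eqref{eq:model}, $tf_0(t)\ge h_0(t)+n\sigma$, so $Y'<Y$. Since $\gamma\ge1$ and $X>0$, this forces $\gamma=1$ and $\alpha=0$. The inequality in the proposition is proved.

\medskip\noindent{\it Step 6: the case of equality.}
The node $z$ in Step 3 was arbitrary and $h$ does not depend on it. As $\alpha=0$ for each choice, $c_z(h)=0$ for every node. Suppose that $V$ has two distinct nodes. Then $g=h$ has order at most $n-2$ and $u=u_0$. The argument for \eqref{eq:upper} now gives
\[
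\Sigma\le u_0^\top Q_{n-2}u_0<u_0^\top Q_{n-1}u_0=u_0^\top h_0.
\]
However, \eqref{eq:lower} with $\gamma=1$ and $\alpha=0$ says that $\Sigma\ge u_0^\top h_0$. Hence all nodes of $V$ coincide.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lip}}
\label{proof:lip}

\begin{proof}
By assumption, the map $(\hat\mu(k))_{k=0}^M\mapsto(\sqrt{v_k}\,\hat\mu(k))_{v_k>0}$, for $\mu\in\calM$, is well defined and $\kappa$-Lipschitz. Kirszbraun's theorem \cite{kirszbraun} states that a Lipschitz map from a subset of one Euclidean space into another extends to the whole space with the same constant. Let $F$ be such an extension to $\C^{M+1}$, and set $\varphi(y)_k=F(y)_k/\sqrt{v_k}$ when $v_k>0$ and $\varphi(y)_k=0$ otherwise. Then $\|\varphi(y)-\hat\mu\|_v\le\kappa\|\eta\|_2$ for all $\mu\in\calM$ and all $\eta$.

Conversely, take $\mu,\mu'\in\calM$ with different data, and scale them by a common positive factor so that $\|\hat\mu-\hat{\mu'}\|_M=2\delta$. The average $y$ of their data vectors is within $\delta$ of both. For any estimator, the triangle inequality gives
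\[
\max\big(\|\varphi(y)-\hat\mu\|_v,\|\varphi(y)-\hat{\mu'}\|_v\big)\ge\frac12\|\hat\mu-\hat{\mu'}\|_v=\delta\,\frac{\|\hat\mu-\hat{\mu'}\|_v}{\|\hat\mu-\hat{\mu'}\|_M}.
\]
Taking the supremum over such pairs shows that the min-max error is at least $\kappa\delta$.
\end{proof}

\section{Proof of lemmas}
\label{app:lem}

\subsection{Proof of Lemma \ref{lem:descent}}
\label{proof:descent}

\begin{proof}
Let $z=e^{i\theta}$ be a node of multiplicity $\nu$. We call $G$ a {\it $z$-primitive} of $g$ if
\begin{equation}
\label{eq:prim}
G(t+1)-zG(t)=\tfrac12\big(g(t+1)+zg(t)\big)\quad\text{for all } t.
\end{equation}
A primitive can be prescribed at one point, and is then determined on any block of consecutive points containing that point by the values of $g$ on the block. If $g\in V$, the right side of \eqref{eq:prim} belongs to $V$, so $G$ is annihilated by $(Z-z)\prod_j(Z-z_j)$. Comparing the coefficients of $t^{\nu-1}e^{i\theta t}$ in \eqref{eq:prim}, we find that
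\begin{equation}
\label{eq:top}
G-\frac{c_z(g)}\nu\,t^\nu e^{i\theta t}\in V.
\end{equation}
In particular, $G\in V+tV$.

For finitely supported $g$, define
\[
(I_zg)(t)=\frac12\sum_y\sgn(t-y)\,z^{t-y}g(y).
\]
This is a $z$-primitive of $g$, the kernel of $I_z$ is skew-Hermitian, and $m'=tm-\sum_{j=1}^nI_{z_j}m$. Since $m$ annihilates $e^{i\theta t}$, we have $\sum_yz^{t-y}m(y)=0$. Therefore $I_zm$ is supported in the block $B=(-E)\cup W\cup E$, and
\[
(I_zm)(t)=-\frac12m(t)-\sum_{y>t}z^{t-y}m(y).
\]
As $m=-\phi$ on $E$, summing over the nodes gives
\begin{equation}
\label{eq:onE}
\sum_{j=1}^nI_{z_j}m=J^*\phi\quad\text{on } E.
\end{equation}
Set $\psi=-m'1_{E\cup(-E)}$. Then $m'=m'1_W-\psi$, and $\psi=(T+J^*)\phi$ on $E$.

Next we show that $m'$ annihilates $V$. Let $g\in V$. Stationarity gives $[g,tm]=[tg,m]=0$. Also,
\[
[g,I_zm]=[g1_B,I_zm]=-[I_z(g1_B),m]=0,
\]
because $I_z(g1_B)$ agrees on $B$ with a $z$-primitive of $g$, which lies in $V+tV$.

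It remains to construct $h$. Let $\rho=(f+\phi)1_{\{t>M/2\}}$, so that $m+\rho=f$ for $t\ge-M/2$. The sequence
\begin{equation}
\label{eq:Gz}
(I_zm)(t)+\frac12\rho(t)+\sum_{y<t}z^{t-y}\rho(y)
\end{equation}
is a $z$-primitive of $m+\rho$. For $t\ge-M/2$, it therefore agrees with a $z$-primitive $G_z$ of $f$. Define
\[
h=tf-\sum_{j=1}^nG_{z_j}.
\]
The coefficient of $t^\nu e^{i\theta t}$ in $tf$ is $c_z(f)$. The node $z$ occurs $\nu$ times in the sum, so by \eqref{eq:top} this term cancels. Hence $h\in V$. On $W$, \eqref{eq:Gz} reduces to $I_zm$, so $h=m'$ there. On $E$, \eqref{eq:onE} and \eqref{eq:Gz} give $h=Tf-J^*\phi-J(f+\phi)$, which is the second formula in \eqref{eq:descent}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:poly}}
\label{proof:poly}

\begin{proof}
Take $V=\Pi_n$, for which $s\equiv n$ and $J=J_0$. A pair $(f,\phi)$ is dual exactly when
\begin{equation}
\label{eq:repr}
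f=\sum_{j=0}^{n-1}p_j\sum_yp_j(y)\phi(y).
\end{equation}
Given $w\in\R^E$, let $\phi$ be its extension to $E\cup(-E)$ with parity $(-1)^{n-1}$, and define $f$ by \eqref{eq:repr}. Then $f$ has the same parity, and $f=Q_nw$ on $E$. By parity, $m=f1_W-\phi$ also annihilates $t^n$, so the pair is stationary.

Apply Lemma \ref{lem:descent}. By \eqref{eq:mprime}, the sequence $m'$ has parity $(-1)^n$, and hence so does $\psi$. Formula \eqref{eq:repr} for the dual pair $(h,\psi)$ gives $h=Q_{n-1}(T+J_0^\top)w$ on $E$. On the other hand, \eqref{eq:descent} gives $h=(T-J_0)Q_nw-n\one\one^\top w$. This proves \eqref{eq:poly}.

The zeros of $p_j$ lie in $[-M/2,M/2]$, so $p_j>0$ on $E$. Thus $Q_{n-1}$ and $Q_n$ have nonnegative entries, and \eqref{eq:poly} implies
\[
tQ_n(t,y)\ge yQ_{n-1}(t,y)+n.
\]
For $t\le y$, this gives $Q_n(t,y)>Q_{n-1}(t,y)$. The remaining entries follow by symmetry.
\end{proof}

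\subsection{Proof of Lemma \ref{lem:orth}}
\label{proof:orth}

\begin{proof}
Write $f_a(k)=e^{-2\pi i\omega_ak}g_a(k)$, and set $\epsilon=7n^2/L$. For $M\in\{L-1,L\}$, the constant in \eqref{eq:onestep} is at most $e^{n^2/(M+2-n)}-1\le e^{2n^2/L}-1\le\epsilon$. Using also the reflection $k\mapsto L-k$, we see that every $g$ of order at most $n$ satisfies
\begin{equation}
\label{eq:ends}
|g(0)|^2,\ |g(L)|^2,\ |g(L+1)|^2\ \le\ \epsilon\|g\|_L^2.
\end{equation}

We first show that $g_a$ varies slowly. Let $V$ be the signal space spanned by the exponentials in $g_a$, with the norm $\|\cdot\|_L$, and consider the shift $Z$ on $V$. We have $\|Zg\|_L^2-\|g\|_L^2=|g(L+1)|^2-|g(0)|^2$. So $Z^*Z$ has at most one eigenvalue above $1$, which is at most $1+\epsilon$, and at most one below $1$. As $|\det Z|=1$, such eigenvalues occur together and are reciprocal. Hence the Frobenius norm satisfies $\|Z\|_F^2\le\dim V+\epsilon^2$. In a Schur triangular form of $Z$, the diagonal entries are the nodes of $V$, which are unimodular and within $2\pi r_a$ of $1$. The strictly triangular part therefore has Frobenius norm at most $\epsilon$, and
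\begin{equation}
\label{eq:slow}
\|Zg_a-g_a\|_L\le(2\pi r_a+\epsilon)\|g_a\|_L.
\end{equation}

For $u\in\C^A$, let $|u|_d^2=\sum_a|u_a|^2/d_a$. Regard the $\omega_a$ as points of $[0,1)$. The weighted Hilbert inequality of Montgomery and Vaughan \cite[Theorem 1]{MV} states that
\[
\Big|\sum_{a\ne b}\frac{u_a\overline{u_b}}{\sin\pi(\omega_a-\omega_b)}\Big|\le\frac32|u|_d^2.
\]
It follows that the Hermitian forms
\[
H_k(u,u')=\sum_{a\ne b}\frac{e^{2\pi i(\omega_b-\omega_a)(k+1/2)}}{2i\sin\pi(\omega_b-\omega_a)}\,u_a\overline{u'_b}
\]
satisfy $|H_k(u,u')|\le\frac34|u|_d|u'|_d$. Write $H_k[u]=H_k(u,u)$ and $g(k)=(g_a(k))_{a=1}^A$. Summation by parts gives
\begin{align*}
\Big\|\sum_af_a\Big\|_L^2-\sum_a\|f_a\|_L^2
&=\sum_{k=0}^L\big(H_k[g(k)]-H_{k-1}[g(k)]\big)\\
&=H_L[g(L)]-H_{-1}[g(0)]+\sum_{k=0}^{L-1}\big(H_k[g(k)]-H_k[g(k+1)]\big).
\end{align*}
By \eqref{eq:ends}, the two boundary terms are together at most $\frac32\epsilon\sum_a\|g_a\|_L^2/d_a$ in absolute value. By the Cauchy--Schwarz inequality, the last sum is bounded in absolute value by
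\[
\frac34\sum_{k=0}^{L-1}|g(k+1)-g(k)|_d\big(|g(k)|_d+|g(k+1)|_d\big)
\le\frac32\Big(\sum_a\frac{\|Zg_a-g_a\|_L^2}{d_a}\Big)^{1/2}\Big(\sum_a\frac{\|g_a\|_L^2}{d_a}\Big)^{1/2}.
\]
The lemma now follows from \eqref{eq:slow} and $\|g_a\|_L=\|f_a\|_L$.
\end{proof}

\end{appendices}

\end{document}
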